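\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\E{\mathcal{E}}
\def\K{\mathcal{K}}
\def\haus{\mathcal{H}}
\def\one{\mathbf{1}}
\def\div{\operatorname{div}}
\def\step#1#2{\par\medskip\noindent\underline{\it Step~#1.}\emph{ #2}\par\noindent}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\title[Double bubbles in the Grushin plane]{The double bubble theorem in the Grushin plane, and the axial case in the Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the double bubble problem in the Grushin plane, for every exponent and every pair of areas. The minimal cluster is unique up to vertical translations and reflection, and consists of three explicit arcs symmetric about the singular line. For equal areas this proves a conjecture of Franceschi and Stefani. In higher dimension we obtain the same result among axially symmetric clusters, both in Grushin spaces with one vertical variable and in all the Heisenberg groups. The proofs are by calibration and use no existence or regularity theory.
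\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the double bubble problem for perimeters of Grushin type. We fix $n\geq 1$ and a continuous, nondecreasing \emph{weight} $w:[0,+\infty)\to[0,+\infty)$, positive on $(0,+\infty)$. Points of $\R^n\times\R$ are written $(x,y)$, and the direction of $y$ is called vertical. The volume $|E|$ of a set is its Lebesgue measure, and its perimeter is
\[
P(E)=\sup\bigg\{\int_E \big(\div_x\zeta+w(|x|)\,\partial_y\eta\big)\,dx\,dy:\ (\zeta,\eta)\in {\rm C}^1_c(\R^{n+1};\R^n\times\R),\ |(\zeta,\eta)|\leq 1\bigg\}.
\]
A \emph{cluster} is a pair $\E=(E_1,E_2)$ of disjoint sets with finite perimeter and finite positive volume. We write $E_0=\R^{n+1}\setminus(E_1\cup E_2)$ and
\begin{align*}
|\E|=(|E_1|,|E_2|)\,, && P(\E)=\frac{P(E_0)+P(E_1)+P(E_2)}2\,.
\end{align*}
The \emph{double bubble problem} asks for the clusters of least perimeter with $|\E|$ prescribed. Sets which differ by a negligible set are identified.

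For $w\equiv 1$ this is the classical problem, whose solution is made of three spherical caps meeting at $120^\circ$. This was proved in~\cite{Foisy} in the plane, in~\cite{HMRR} in $\R^3$, and in~\cite{Rei} in general, see also~\cite{Law}. For more chambers and for the other spaces of constant curvature we refer to~\cite{MN,Wang}.

For $n=1$ and $w(r)=r^\alpha$ we have the \emph{Grushin plane}, a basic model of sub-Riemannian geometry. Its isoperimetric sets were found by Monti and Morbidelli~\cite{MM}, see~\cite{FM} for higher dimensions. Franceschi and Stefani~\cite{FS} studied two chambers of equal area whose interface is constrained to lie on one of the coordinate axes. For $\alpha=1$ they found the horizontal interface to be the better one, and they conjectured that the corresponding cluster is minimal without any constraint. Later, Franceschi, Pratelli and Stefani~\cite{FPS} proved that, after a change of variables, minimal Grushin clusters consist of ${\rm C}^{1,\gamma}$ arcs meeting in threes at $120^\circ$, and they recorded the identification of the minimal double bubbles as an open problem.

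For $n=2k$ and $w(r)=r/2$, the functional $P$ agrees on axially symmetric sets with the perimeter of the \emph{Heisenberg group} $\mathbb H^k$. For one chamber, the axial case of Pansu's isoperimetric conjecture is due to Monti~\cite{Monti}, and proofs of the full conjecture have appeared in the recent preprints~\cite{CKL1,CKL2}. We know of no earlier solution of the double bubble problem in $\mathbb H^k$, even under symmetry assumptions.

To state our result we need two definitions. Throughout, $\{i,j\}=\{1,2\}$ unless the index $0$ is explicitly allowed, and $Q(a,b)=a^2-ab+b^2$.

\begin{defn}[Standard double bubble]\label{defstd}
Given $\kappa=(\kappa_1,\kappa_2)$ with $0<\kappa_1\leq\kappa_2$, let
\begin{align*}
r_0=\sqrt{\frac 3{4Q(\kappa)}}\,, && \rho_1=\frac 1{\kappa_1}\,, &&
\rho_2=\begin{cases}1/\kappa_2 &\text{if } \kappa_2\leq 2\kappa_1\,,\\ r_0 &\text{if } \kappa_2\geq 2\kappa_1\,,\end{cases}
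\end{align*}
so that $r_0\leq\rho_2\leq 1/\kappa_2\leq\rho_1$. Set
\[
Y_k(r)=\int_r^{r_0}\frac{kt\,w(t)}{\sqrt{1-k^2t^2}}\,dt\,,
\]
and let $W_i=Y_{\kappa_i-\kappa_j}$ on $[0,r_0]$ and $W_i=Y_{\kappa_i}$ on $[r_0,\rho_i]$. The \emph{standard double bubble} $\E_\kappa$ has chambers
\[
\Big\{(x,y):\ |x|<\rho_i,\ -W_i(|x|)<(-1)^i y<Y_{\kappa_i}(|x|)-2Y_{\kappa_i}(\rho_i)\Big\},\qquad i=1,2\,.
\]
If $\kappa_1>\kappa_2$, the two indices exchange their roles.
\end{defn}

For $w\equiv1$ this is the Euclidean standard double bubble with vertical axis, whose caps have curvatures $\kappa_1$, $\kappa_2$, $\kappa_2-\kappa_1$ and meet along $\{|x|=r_0,\,y=0\}$. For a general weight, all its slopes are multiplied by $w(|x|)$.

\begin{defn}[Shadows]
The \emph{shadow} $\Omega_i\subseteq\R^n$ of $E_i$ is the set of those $x$ for which $\{y:(x,y)\in E_i\}$ has positive length. A cluster has \emph{radial shadows} if the characteristic functions of $\Omega_1$ and $\Omega_2$ depend only on $|x|$.
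\end{defn}

\begin{thm}[Double bubble theorem]\label{main}
For every $v\in(0,+\infty)^2$ there is exactly one $\kappa$ with $|\E_\kappa|=v$. Let $\E$ be any cluster with $|\E|=v$, and suppose that either
\begin{enumerate}[(i)]
\item $n=1$, or
\item $n\geq 2$ and $\E$ has radial shadows.
\end{enumerate}
Then $P(\E)\geq P(\E_\kappa)$. If $w$ is strictly increasing, equality holds only when $\E$ coincides with $\E_\kappa$ up to a vertical translation and, possibly, the reflection $y\mapsto-y$.
\end{thm}

In case~(i) nothing is assumed on the competitor. This case proves the conjecture of~\cite{FS} for every $\alpha>0$, and it answers the question in~\cite{FPS} for all pairs of areas. Notice that the arguments of~\cite{Foisy} move pieces of a cluster by Euclidean isometries, most of which do not preserve $P$. Notice also that for constant $w$ every rotated copy of $\E_\kappa$ is minimal. A proof which covers small $\alpha$ must therefore be sharp, in the limit, on all these copies.

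Case~(ii) solves the double bubble problem among axially symmetric clusters in every Heisenberg group. We do not prove that minimal clusters are axially symmetric when $n\geq2$, so the unrestricted problem remains open there. For $w\equiv1$, however, symmetry is known~\cite{Hut}, and excluding the nonstandard symmetric clusters is the main task of~\cite{HMRR,Rei}. Thus case~(ii) also gives a new proof of the minimality of the Euclidean standard double bubble in all dimensions.

\subsection{Plan of the paper}

Section~\ref{s:scheme} outlines the argument, and Section~\ref{s:proof} contains the proof of Theorem~\ref{main}. In Section~\ref{s:examples} we spell out the consequences for the Grushin plane, for planes with an area density, for the Heisenberg groups and for the Euclidean space.

\subsection{Scheme of the proof}\label{s:scheme}

We attach to each chamber a horizontal vector field $X_i(x)$ whose divergence is at least $n\kappa_i$ on the shadow $\Omega_i$. The divergence theorem gives
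\[
P(\E)\geq n\,\kappa\cdot|\E|+\int_{\R^n}w(|x|)H(x)\,dx\,,
\]
where $H(x)$ is the least price that the vertical line through $x$ can pay for entering and leaving the chambers it meets (Lemma~\ref{calib}). For $\E_\kappa$ equality holds, with a radial function $h_\kappa$ in place of $H$. Our goal is to choose $\kappa$ and the fields, depending only on the shadows, so that
\begin{equation}\label{tails}
\int_{\{|x|>t\}}H(x)\,dx\geq\int_{\{|x|>t\}}h_\kappa(|x|)\,dx\qquad\text{for every } t\geq0\,.
\end{equation}
The weight does not appear in~\eqref{tails}. Since $w$ is nondecreasing, we get $P(\E)\geq n\kappa\cdot v+F(\kappa)$ with $F(\kappa)=\int wh_\kappa$. The function $F$ is strictly convex, and the minimum of the right-hand side over $\kappa$ is the perimeter of the standard double bubble of volume $v$ (Lemma~\ref{convex}).

In the plane, we assign to each vertical line a line which cuts a Euclidean standard double bubble. Its position and its direction both vary with $x$, and they are selected by a fixed point theorem. Then~\eqref{tails} follows from an inequality for strips (Lemma~\ref{strip}). For radial shadows, the fields are multiples of the monotone volume preserving maps from the shadows onto balls, and~\eqref{tails} follows from a differential inequality.

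Some ingredients have well known precedents. One field per chamber is the idea of paired calibrations~\cite{LM}, and the use of a volume preserving map as a vector field comes from Gromov's proof of the isoperimetric inequality~\cite{Gro}. Ritor\'e~\cite{Rit} calibrated a single set contained in a vertical cylinder of $\mathbb H^k$. Slicing by parallel lines and comparing with standard double bubbles is the strategy of the proof of the Euclidean planar theorem in~\cite{DLSW}. The description of the Euclidean bubble in Section~\ref{s:plane} is a form of its Voronoi representation, see~\cite{MN}.

\section{Proof of the main result}\label{s:proof}

We first prove the calibration inequality and study the standard double bubbles. The next two subsections, which are independent of each other, establish~\eqref{tails} in cases~(i) and~(ii). The last one deduces the theorem.

\subsection{Some definitions and technical tools}

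We write $\B_r=\{x\in\R^n:|x|<r\}$, $\omega_n=|\B_1|$, and
\begin{align*}
s(t)=\sqrt{(1-t^2)_+}\,, && \tau(t)=-s'(t)=\frac t{\sqrt{1-t^2}}\quad(|t|<1)\,.
\end{align*}
A pair $(a,b)$ of numbers, or of vectors, is \emph{admissible} if $|a|,\,|b|,\,|a-b|\leq1$. For such a pair we always write $A=s(|a|)$, $B=s(|b|)$, $C=s(|a-b|)$, and we set
\[
L(a,b)=\min\big\{A+B+C,\ 2A+2B,\ 2A+2C,\ 2B+2C\big\}\,.
\]
Give the lengths $A,B,C$ to the edges $01,02,12$ of the complete graph on $\{0,1,2\}$. Then $L$ is the length of a shortest closed walk through all three vertices, because such a walk either uses all the edges, or uses two of them at least twice each. The function $L$ is continuous, even and concave on the convex set of admissible pairs.

For an admissible pair of numbers, expanding the product gives
\begin{equation}\label{heron}
(A+B+C)(B+C-A)(A+C-B)(A+B-C)=3-4Q(a,b)\,.
\end{equation}
At most one factor can be negative. Hence $A,B,C$ satisfy the strict triangle inequalities if $Q(a,b)<3/4$. Otherwise the largest of them is at least the sum of the other two, and strictly larger if $Q(a,b)>3/4$.

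Next we recall the structure of a cluster, referring to~\cite{AFP,Mag}. Here the indices range in $\{0,1,2\}$. Away from the axis $\{x=0\}$ the chambers have locally finite Euclidean perimeter. There we let $\Sigma_{ij}=\partial^*E_i\cap\partial^*E_j$, we call $(\nu^x,\nu^y)$ its unit normal pointing from $E_i$ to $E_j$, and we set
\begin{align*}
\mu_{ij}=|(\nu^x,w\nu^y)|\,\haus^n\llcorner\Sigma_{ij}\,, && N_{ij}=(N^x_{ij},N^y_{ij})=\frac{(\nu^x,w\nu^y)}{|(\nu^x,w\nu^y)|}\,.
\end{align*}
By one-dimensional slicing~\cite[Theorem~3.103]{AFP}, the measure $wD_y\chi_{E_i}$ does not charge the axis, and neither does $D_x\chi_{E_i}$ if $n\geq2$. If $n=1$, the part of $D_x\chi_{E_i}$ on the axis is given by the jumps at $x=0$ of the horizontal sections. In that case we add to $\mu_{ij}$ the length measure on the subset of the axis where these sections jump between $E_i$ and $E_j$, with $N_{ij}=(\pm1,0)$ there. In all cases
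\begin{align}\label{structure}
-(D_x\chi_{E_i},wD_y\chi_{E_i})=\sum_{j\neq i}N_{ij}\,\mu_{ij}\,, && P(\E)=\sum_{i<j}\mu_{ij}(\R^{n+1})\,,
\end{align}
and by the coarea formula, for every Borel function $f\geq0$,
\begin{equation}\label{coarea}
\int f\,|N_{ij}^y|\,d\mu_{ij}=\int_{\R^n}w(|x|)\sum_{y:\,(x,y)\in\Sigma_{ij}}f(x,y)\,dx\,.
\end{equation}
By Vol'pert's theorem~\cite[Theorem~3.108]{AFP}, almost every vertical line is divided into finitely many intervals, each lying in one chamber, and it passes from $E_i$ to $E_j$ or conversely exactly at its points of $\Sigma_{ij}$. The two unbounded intervals lie in $E_0$. Thus the line through $x$ describes a closed walk based at $0$, which visits $i\in\{1,2\}$ if and only if $x\in\Omega_i$. We call it the \emph{walk over $x$}. In particular $2\int_{\Omega_i}w\leq P(E_i)$, so $0<|\Omega_i|<+\infty$.

\begin{defn}[Calibration]
Let $\kappa\in(0,+\infty)^2$. A \emph{$\kappa$-calibration} for $\E$ is a pair of continuous fields $X_1,X_2\in W^{1,1}_{\rm loc}(\R^n;\R^n)$, admissible at every point, with $\div X_i\geq n\kappa_i\chi_{\Omega_i}$ almost everywhere. We set $X_0=0$ and $\kappa_0=0$. The \emph{cost} of the calibration is
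\[
H=\begin{cases}L(X_1,X_2)&\text{on }\Omega_1\cap\Omega_2\,,\\ 2s(|X_i|)&\text{on }\Omega_i\setminus\Omega_j\,,\\ 0&\text{elsewhere}\,.\end{cases}
\]
\end{defn}

\begin{lem}[Calibration inequality]\label{calib}
For every $\kappa$-calibration,
\begin{equation}\label{calineq}
P(\E)\geq n\,\kappa\cdot|\E|+\int_{\R^n}w(|x|)H(x)\,dx\,.
\end{equation}
If equality holds, then $N^x_{ij}=X_i-X_j$ holds $\mu_{ij}$-almost everywhere for $0\leq i<j\leq2$, and the walk over almost every $x$ has length $H(x)$.
\end{lem}
\begin{proof}
Test~\eqref{structure} with a mollification of $X_i$, multiplied by a cut-off function. The cut-off can be removed because $|E_i|<+\infty$. The mollification can be removed by Fatou's lemma, because $\div X_i\geq0$. Summing over $i$ we find
\[
n\,\kappa\cdot|\E|\leq\sum_{i=1}^2\int_{E_i}\div X_i\leq\sum_{0\leq i<j\leq2}\int(X_i-X_j)\cdot N^x_{ij}\,d\mu_{ij}\,.
\]
By the Cauchy--Schwarz inequality,
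\[
(X_i-X_j)\cdot N_{ij}^x+s(|X_i-X_j|)\,|N^y_{ij}|\leq1\,,
\]
with equality exactly when $N^x_{ij}=X_i-X_j$. We integrate with respect to $\mu_{ij}$ and sum. By~\eqref{coarea}, the second terms add up to the integral of $w(|x|)$ times the length of the walk over $x$, and this length is at least $H(x)$.
\end{proof}

\subsection{Standard double bubbles}

In describing $\E_\kappa$ we suppose that $\kappa_1\leq\kappa_2$. The thickness of its $i$-th chamber over a point with $|x|=r<\rho_i$ is
\begin{equation}\label{thick}
y_i(r)=\int_r^{\rho_i}w(t)\gamma_i(t)\,dt\,,\qquad
\gamma_i(t)=\begin{cases}\tau(\kappa_it)+\tau((\kappa_i-\kappa_j)t)& t<r_0\,,\\ 2\tau(\kappa_it)& r_0<t<\rho_i\,,\\ 0& t>\rho_i\,.\end{cases}
\end{equation}
This is clearly positive, unless $i=1$, $\kappa_2>2\kappa_1$ and $r<r_0$. In that case $\gamma_1$ is negative on $(0,r_0)$ and positive on $(r_0,\rho_1)$, so that
\[
y_1(r)\geq w(r_0)\int_0^{\rho_1}\gamma_1\geq w(r_0)\Big(\frac1{\kappa_1}-\frac1{\kappa_2-\kappa_1}\Big)>0\,.
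\]
Hence $\E_\kappa$ is a cluster with shadows $\B_{\rho_1}$ and $\B_{\rho_2}$. With $(a,b)=(\kappa_1r,\kappa_2r)$, its walk over a point with $|x|=r$ has length
\[
h_\kappa(r)=\begin{cases}A+B+C& r<r_0\,,\\ 2A+2B& r_0\leq r<\rho_2\,,\\ 2A& r\geq\rho_2\,.\end{cases}
\]
We have $Q(a,b)<3/4$ exactly when $r<r_0$. For $r_0\leq r\leq1/\kappa_2$, identity~\eqref{heron} gives $C\geq A+B$ if $\kappa_2\leq2\kappa_1$, and $A\geq B+C$ if $\kappa_2\geq2\kappa_1$, with equality only at $r_0$. It follows that $h_\kappa(r)$ is continuous in $(\kappa,r)$, and that
\begin{equation}\label{hprop}
\begin{gathered}
h_\kappa(r)=L(\kappa r)>2\max\{A,B\}\quad\text{for } r<\rho_2\,,\\
h_\kappa(r)\geq L(\kappa r)\quad\text{for } r\leq1/\kappa_2\,,\qquad\quad h_\kappa(r)\geq2\max\{A,B\}\quad\text{for all } r\,.
\end{gathered}
\end{equation}
Moreover, up to reversal, the only shortest closed walk based at $0$ through all vertices is $0120$ for $r<r_0$, and $01020$ for $r_0<r<\rho_2$.

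On the interfaces of $\E_\kappa$ we have $N^x_{ij}=(\kappa_i-\kappa_j)x$. Therefore, for the fields $X_i=\kappa_i\min\{|x|,\rho_i\}\,x/|x|$, every step in the proof of Lemma~\ref{calib} is an equality, and
\begin{align}\label{Pstd}
P(\E_\kappa)=n\,\kappa\cdot|\E_\kappa|+F(\kappa)\,, && F(\kappa):=\int_{\R^n}w(|x|)\,h_\kappa(|x|)\,dx\,.
\end{align}

\begin{lem}[The standard perimeter as a minimum]\label{convex}
For every $v\in(0,+\infty)^2$, the function $\kappa\mapsto n\kappa\cdot v+F(\kappa)$ has a unique minimum point in $(0,+\infty)^2$. This point is the only $\kappa$ with $|\E_\kappa|=v$, and the minimum value is $P(\E_\kappa)$.
\end{lem}
\begin{proof}
For $r\notin\{r_0,\rho_1,\rho_2\}$ we have $\partial_{\kappa_i}h_\kappa(r)=-r\gamma_i(r)$, and $|\gamma_i(r)|\leq c\,|r-1/\kappa_i|^{-1/2}$ locally uniformly in $\kappa$. Hence $F$ and
\[
T(\kappa,t)=\int_t^{+\infty}h_\kappa(r)\,dr
\]
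are of class ${\rm C}^1$ in $\kappa$. By~\eqref{thick}, $\partial_{\kappa_i}F=\int_{\R^n}|x|\,y_i'(|x|)\,dx$, and integrating by parts we get $\nabla F(\kappa)=-n|\E_\kappa|$. By~\eqref{hprop}, $F(\kappa)\to+\infty$ as $\min\{\kappa_1,\kappa_2\}\to0$, so a minimum point exists. In view of~\eqref{Pstd}, it only remains to prove that $F$ is strictly convex.

\step{I}{The function $T(\cdot,0)$ is convex.}
The formula for $\nabla F$, with $n=1$ and $w\equiv1$, says that $2\nabla T(\cdot,0)=-V$, where $V=(V_1,V_2)$ are the areas of the Euclidean planar standard double bubble. They are smooth in $\kappa$ and homogeneous of degree $-2$. So the Hessian $S$ of $T(\cdot,0)$ satisfies $S\kappa=V$, and for $z\in\R^2$
\[
Sz\cdot z=\sum_{i=1}^2\frac{V_i}{\kappa_i}\,z_i^2-S_{12}\,\kappa_1\kappa_2\Big(\frac{z_1}{\kappa_1}-\frac{z_2}{\kappa_2}\Big)^2 .
\]
It suffices to show that $S_{12}\leq0$. By symmetry and homogeneity, this means that $V_1$ is nondecreasing in $\kappa_2$ when $\kappa_2\geq\kappa_1=1$. Let $2\vartheta$ be the angle subtended by the middle arc. Then $\vartheta\in[0,\pi/3)$, $r_0=\sin(\pi/3-\vartheta)$, and $\kappa_2=1+\sin\vartheta/r_0$ increases with $\vartheta$. The first chamber is the unit disc minus two circular segments, whose areas are
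\begin{align*}
\Big(\frac\pi3-\vartheta\Big)-\sin\Big(\frac\pi3-\vartheta\Big)\cos\Big(\frac\pi3-\vartheta\Big) &&\text{and}&& r_0^2\,c(\vartheta)\,,\quad c(\vartheta)=\frac{\vartheta-\sin\vartheta\cos\vartheta}{\sin^2\vartheta}\,.
\end{align*}
The first area has derivative $-2r_0^2$. The second has derivative at most $2r_0^2$, because $r_0$ decreases and $c'=2-2c\cot\vartheta\leq2$. So $V_1$ is nondecreasing.

\step{II}{Strict convexity of $F$.}
Fix $t>0$. In the region $\{\kappa:r_0(\kappa)>t\}$,
\[
T(\kappa,t)=T(\kappa,0)-\int_0^t\big(s(\kappa_1r)+s(\kappa_2r)+s((\kappa_2-\kappa_1)r)\big)\,dr\,,
\]
and the integral is concave in $\kappa$. Since $S$ is in fact positive definite, $T(\cdot,t)$ is strictly convex in this region, and this holds also for $t=0$.

In the region $\{r_0<t\}$, the function $T(\cdot,t)$ is the sum of the terms $\kappa_i^{-1}\int_{\kappa_it}^{+\infty}2s$ over the indices with $\kappa_i<2\kappa_j$. The $i$-th term vanishes near the points of this region where $\kappa_i=2\kappa_j$, because there $1/\kappa_i=r_0<t$. Each term is a product of two nonnegative, nonincreasing, convex functions of $\kappa_i$, hence it is convex. A line meets the ellipse $\{r_0=t\}$ at most twice and $T(\cdot,t)$ is ${\rm C}^1$, so $T(\cdot,t)$ is convex on $(0,+\infty)^2$.

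Finally, let $\sigma$ be the nonnegative measure with $\sigma([0,r])=n\omega_nr^{n-1}w(r)$. Then $F=\int T(\cdot,t)\,d\sigma(t)$. Since $\sigma([0,r])>0$ for every $r>0$, the function $F$ is strictly convex on every segment.
\end{proof}

\begin{lem}[Rigidity]\label{rigid}
Let $\kappa_1\leq\kappa_2$ and $|\E|=|\E_\kappa|$. Assume that $\Omega_1\cup\Omega_2=\B_{\rho_1}$ and $\B_{\rho_2}\subseteq\Omega_1\cap\Omega_2$, and that equality holds in~\eqref{calineq} for a $\kappa$-calibration with $X_i=\kappa_ix$ on $\B_{\rho_i}$. Then $\E=\E_\kappa$ up to a vertical translation and the reflection $y\mapsto-y$.
\end{lem}
\begin{proof}
By Lemma~\ref{calib}, the walks of $\E$ and of $\E_\kappa$ over almost every point of $\B_{\rho_2}$ agree up to reversal. Moreover, over this ball $N^x_{ij}=(\kappa_i-\kappa_j)x$ for all $i,j\in\{0,1,2\}$, so $N^y_{ij}\neq0$. For a smooth bounded function $f$ let $I_i^f(x)=\int\chi_{E_i}(x,y)f(y)\,dy$. By~\eqref{structure} and~\eqref{coarea}, in the sense of distributions in $\B_{\rho_2}$,
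\begin{equation}\label{gradI}
\nabla I_i^f(x)=-w(|x|)\,\frac x{|x|}\sum_{j\in\{0,1,2\}\setminus\{i\}}\ \sum_{y:\,(x,y)\in\Sigma_{ij}}f(y)\,\tau\big((\kappa_i-\kappa_j)|x|\big)\,.
\end{equation}
Taking $f=1$, we see that the thickness of $E_2$ over $\B_{\rho_2}$ is $y_2(|x|)+c$. The constant $c$ is nonnegative because $y_2(\rho_2)=0$. Since $|\E|=|\E_\kappa|$, we get $c=0$ and $\Omega_2=\B_{\rho_2}$.

Consequently $\Omega_1=\B_{\rho_1}$, and the walk is $010$ over $\B_{\rho_1}\setminus\B_{\rho_2}$. Also, $\Sigma_{12}$ lies over the closure of $\B_{\rho_2}$, where $|X_1-X_2|=(\kappa_2-\kappa_1)|x|<1$. So~\eqref{gradI} with $i=1$ holds in all of $\B_{\rho_1}$, and in the same way $E_1$ has thickness $y_1(|x|)$.

Almost every vertical section of $E_i$ over $\B_{\rho_i}$ is thus a single interval of length $y_i(|x|)>0$. By~\eqref{gradI}, $I_i^{\arctan}$ is locally Lipschitz, and then so are the endpoints of this interval, by the implicit function theorem. Over $\B_{r_0}$ the two intervals are adjacent. By continuity the same one is always on top, and after a reflection it is the section of $E_2$. The gradient of each endpoint is determined by $N^x_{ij}$, so it is the same as for $\E_\kappa$. Hence each $E_i$ is a vertical translate of the corresponding chamber of $\E_\kappa$, and by adjacency the two translations agree.
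\end{proof}

\subsection{The planar case}\label{s:plane}

The aim of this subsection is the following result.

\begin{prop}[Calibrations in the plane]\label{plane}
Let $n=1$. For every cluster there are $\kappa$ and a $\kappa$-calibration satisfying~\eqref{tails}. Label the chambers so that $\kappa_1\leq\kappa_2$. If~\eqref{tails} is an equality for all $t$, then $\Omega_1\cup\Omega_2=\B_{\rho_1}$, $\B_{\rho_2}\subseteq\Omega_1\cap\Omega_2$, and $X_i=\kappa_ix$ on $\B_{\rho_i}$.
\end{prop}

We need two facts about Euclidean double bubbles, which we place in an auxiliary plane. Given $R=(R_1,R_2)\in(0,+\infty)^2$, let $\kappa_i=1/R_i$, and let $D_i$ be open discs of radii $R_i$ whose centres $c_i$ are at distance $d=\sqrt{Q(R)}$. Set
\begin{align*}
u_0=0\,, && u_i(q)=\frac{R_i^2-|q-c_i|^2}{2R_i}\,, && u=\max\{u_0,u_1,u_2\}\,, && U_i=\{u_i>\max\{0,u_j\}\}\,.
\end{align*}
A direct computation gives
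\begin{equation}\label{voronoi}
|\nabla u_i-\nabla u_j|^2=1-2(\kappa_i-\kappa_j)(u_i-u_j)\,,\qquad 0\leq i<j\leq2\,.
\end{equation}
Thus the three arcs bounding $U_1$ and $U_2$ meet at $120^\circ$ at the two \emph{vertices} $\partial D_1\cap\partial D_2$, and $(U_1,U_2)$ is the Euclidean standard double bubble with curvatures $\kappa$. Its \emph{axis} is the line through $c_1$ and $c_2$. If $R_1\geq R_2$, then $U_2$ is convex. If $R_1>R_2$, then $\{u_2>u_1\}$ is a disc, whose centre $c_3$ lies on the half-line from $c_1$ through $c_2$.

To an oriented line $\ell=\{q:q\cdot e=x\}$, with $|e|=1$, we give the coordinates $p_i=x-c_i\cdot e$. Then
\[
\delta(p):=p_1-p_2=(c_2-c_1)\cdot e\,.
\]
The point $p=(p_1,p_2)$ ranges over $\Pi=\{|\delta|\leq d\}$, and it determines $\ell$ up to reflection in the axis. We may therefore define
\begin{align*}
m_i(p)=\haus^1(\ell\cap U_i)\,, && M(p)=\sum_{i=1}^2\kappa_i\,\big|U_i\cap\{q\cdot e<x\}\big|\,.
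\end{align*}
The functions $m_i$ are continuous in the interior of $\Pi$, and on all of $\Pi$ if $R_1\neq R_2$. We write $m=(m_1,m_2)$ and $\one=(1,1)$.

\begin{lem}[Sections of a Euclidean double bubble]\label{sections}
Let $R_1\geq R_2$.
\begin{enumerate}[(a)]
\item In the interior of $\Pi$ we have $\partial M/\partial p_i=\kappa_im_i$. In particular, $M$ is Lipschitz on $\Pi$ and nondecreasing for the componentwise order.
\item $\kappa\cdot m(x\one)=h_\kappa(|x|)$ for all $x\in\R$.
\item If $\ell$ meets both $\overline U_1$ and $\overline U_2$, then $(a,b)=(\kappa_1p_1,\kappa_2p_2)$ is admissible, and
\[
\kappa_1m_1\leq2A\,,\qquad\kappa_2m_2\leq2B\,,\qquad\kappa\cdot m\leq L(a,b)\,.
\]
\item If $|\delta|=d$ and $m_1,m_2>0$, then $\kappa\cdot m\leq2B$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\eta$ be the arclength on $\ell$, let primes denote derivatives in $\eta$, and let $\eta_i$ be the coordinate of the projection of $c_i$ on $\ell$. Then $u_i'=-\kappa_i(\eta-\eta_i)$. When $\ell$ moves, its normal velocity is an affine function $\alpha+\beta\eta$, and $\dot p_i=\alpha+\beta\eta_i$. Hence
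\[
\dot M-\sum_{i=1}^2\kappa_im_i\dot p_i=\beta\sum_{i=1}^2\int_{\ell\cap U_i}\kappa_i(\eta-\eta_i)\,d\eta=-\beta\int_\ell u'\,d\eta=0\,,
\]
which proves~(a).

Call $\ell$ \emph{generic} if it avoids the vertices and crosses the arcs transversally. On $\ell$ we have $\partial_eu_i=-\kappa_ip_i$. So, by~\eqref{voronoi}, on a generic line $u'$ jumps upwards by $A$, $B$ or $C$ when $\ell$ crosses the outer arc of $U_1$, the outer arc of $U_2$ or the middle arc, respectively. Since $u''=-\kappa_i$ in $U_i$ and $u$ has compact support,
\begin{equation}\label{jumps}
\kappa\cdot m\ \text{ is the sum of these jumps.}
\end{equation}
For lines parallel to the axis this gives~(b).

By~\eqref{voronoi}, $|\nabla u_i|\leq1$ on $\overline U_i$ and $|\nabla u_1-\nabla u_2|\leq1$ on $\overline U_2$. This proves the admissibility in~(c). The first two inequalities hold because $U_i\subseteq D_i$. For the third we may assume that $\ell$ is generic and meets both open chambers, since every line as in~(c) is a limit of such lines and the $m_i$ are lower semicontinuous.

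At a vertex $q_\pm$ the vectors $0,\nabla u_1,\nabla u_2$ form a unit equilateral triangle, so $Q(a,b)=3/4$ for every line through $q_\pm$. As $Q(a,b)$ is quadratic in $x$,
\[
Q(a,b)-\frac34=Q(\kappa)\,(x-q_+\cdot e)(x-q_-\cdot e)\,,
\]
first when the two roots are distinct, and then always by continuity. If $\ell$ separates the vertices, it crosses each arc once and $Q(a,b)<3/4$. Then $\kappa\cdot m=A+B+C=L(a,b)$ by~\eqref{jumps} and~\eqref{heron}. Otherwise $\ell$ crosses each arc an even number of times, and the largest of $A,B,C$ is at least the sum of the other two. Since $U_2$ is convex, only two cases are possible.

In the first case $\ell$ crosses each outer arc twice and misses the middle arc, so $\kappa\cdot m=2A+2B$ and the chords $\ell\cap D_i$ are disjoint. Between them there is a point where $u_1=u_2\leq0$. There $u_1'$ and $u_2'$ have opposite signs, and~\eqref{voronoi} gives $|u_1'|\geq A$, $|u_2'|\geq B$ and $C=|u_1'-u_2'|\geq A+B$. Hence $\kappa\cdot m=L(a,b)$.

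In the second case $\ell$ crosses twice the outer arc of $U_1$ and twice the middle arc, so $\kappa\cdot m=2A+2C$. The difference $u_2'-u_1'$ equals $C$ at the first endpoint of $\ell\cap U_2$ and $-C$ at the second. As $u_1'$ is decreasing, at one of them $u_1'\,(u_2'-u_1')\geq0$. At that point $u_1=u_2>0$, and by~\eqref{voronoi}
\[
B^2=(u_2')^2+2\kappa_2u_2\geq C^2+(u_1')^2+2\kappa_1u_1=C^2+A^2\,.
\]
So $B$ is the largest of the three numbers. Therefore $B\geq A+C$ and $\kappa\cdot m=L(a,b)\leq2B$.

This proves~(c). A line as in~(d) is perpendicular to the axis, is generic, and does not separate the vertices. Its chords $\ell\cap D_i$ are concentric, so it falls in the second case.
\end{proof}

\begin{lem}[The best strip is centred on the axis]\label{strip}
For all $p\in\Pi$ and $t>0$,
\[
J(p):=M(p+t\one)-M(p-t\one)\leq\int_{-t}^th_\kappa(|x|)\,dx\,.
\]
\end{lem}
\begin{proof}
The number $J(p)$ is the mass of a strip of width $2t$ for the density $\kappa_1\chi_{U_1}+\kappa_2\chi_{U_2}$. The total mass is $\int_\R h_\kappa(|x|)\,dx$, by Lemma~\ref{sections}(b). By symmetry and continuity we may assume that $R_1>R_2$. Then $J$ is ${\rm C}^1$ on $\Pi$ with compact support, and we may take $p$ to be a maximum point. Set $m^\pm=m(p\pm t\one)$. We claim that
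\begin{equation}\label{dich}
\text{either }\ m^+=m^-,\quad\text{or all four numbers } m_i^\pm \text{ are positive.}
\end{equation}
If $|\delta|<d$, the first alternative holds by Lemma~\ref{sections}(a). Otherwise we may suppose that $\delta=d$, since $J$ is even. Moving $p$ in the directions $\pm\one$ and $(0,1)$ gives $\kappa\cdot m^+=\kappa\cdot m^-$ and $m_2^+\leq m_2^-$, hence also $m_1^-\leq m_1^+$. So $m^+=m^-$ if $m_2^-=0$ or $m_1^+=0$. If instead $m_2^->0$ and $m_1^+>0$, then both boundary lines meet both chambers. Indeed, $e$ points from $c_1$ to $c_2$, and in this direction $U_1$ begins before $U_2$ and ends before $U_2$. This proves~\eqref{dich}.

Suppose that all four numbers are positive. The chambers are connected, so every line $p+x\one$ with $|x|\leq t$ meets both of them. Let $\varphi=(\kappa_1p_1,\kappa_2p_2)$. By Lemma~\ref{sections}(c), the concavity and evenness of $L$, and~\eqref{hprop},
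\[
J(p)\leq\int_0^t\big(L(\varphi+x\kappa)+L(\varphi-x\kappa)\big)\,dx\leq2\int_0^tL(x\kappa)\,dx\leq2\int_0^th_\kappa\,.
\]

In the remaining case $m^+=m^-$, and some chamber $U_j$ meets neither boundary line. If one of the chambers lies outside the strip, then $J(p)$ is at most $\kappa_k$ times the area of the part of $D_k$ in the strip, where $U_k$ is the other chamber. This is at most $\int_{-t}^t2s(\kappa_kx)\,dx$, and we conclude by~\eqref{hprop}. If both chambers lie inside the strip, then $t\geq R_1$ and the right-hand side of the inequality is the total mass.

We are left with the case in which $U_j$ lies inside the strip and $m_i^+=m_i^->0$. The boundary lines then cut equal chords from $D_i$, so the strip is symmetric about $c_i$ and $t<R_i$. Observe that, if the closed strip contains two points which are symmetric about the axis, at distance $\rho$ from it, and whose midpoint is at distance $\rho'$ from $c_i$, then $t\geq\min\{\rho,\rho'\}$.

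If $j=1$, we can take $\rho=R_1$ and $\rho'=d\geq R_2$, which contradicts $t<R_2$. So $j=2$, and we take the two points of $\overline U_2$ farthest from the axis, for which $\rho=\rho_2$. If $R_2\geq R_1/2$, then $\rho'=d\geq\rho_2$. If $R_2<R_1/2$, these points are the vertices and $\rho'=(R_1^2-\rho_2^2)^{1/2}\geq\rho_2$. Hence $t\geq\rho_2$, and the mass outside the strip is $2\int_t^{R_1}2s(\kappa_1x)\,dx=2\int_t^{+\infty}h_\kappa$. So in this case the inequality holds as an equality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{plane}]
Let $\Omega=\Omega_1\cup\Omega_2$. We look for radii $R$ and a monotone path $x\mapsto p(x)$ of lines which sweeps out the Euclidean bubble and always touches both of its chambers.

\step{I}{The lines which meet a chamber.}
For $p\in\Pi$ set
\[
f_i(p)=x-\max_{q\in\overline U_i}q\cdot e=p_i-\sigma_i(\delta(p))\,,\qquad\text{where }\ \sigma_i(\delta)=\max_{q\in\overline U_i}\,(q-c_i)\cdot e\,.
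\]
We extend $\sigma_i$ continuously by constants outside $[-d,d]$. Then $f_i$ is defined on $\R^2$, and it is continuous in $(R,p)$. A line $p\in\Pi$ meets $\overline U_i$ if and only if $f_i(p)\leq0$ and $f_i(-p)\leq0$, and it meets $U_i$ if and only if both inequalities are strict. The line $p=R$ is a common tangent of the two discs, so
\begin{align}\label{ends}
f_i(R)=0\,, && M(-R)=0\,, && M(R)=\int_\R h_\kappa(|x|)\,dx\,.
\end{align}

Clearly $f_i$ increases in the direction $\one$. We claim that it is also nondecreasing in the variable $p_i$. This is obvious outside $\Pi$. In $\Pi$, write $f_i=p_j-\max_{\overline U_i}(q-c_j)\cdot e$. Increasing $p_i$ increases the angle $\vartheta\in[0,\pi]$ between $e$ and $c_i-c_j$, so we must check that the maximum decreases with $\vartheta$. Let $\vartheta_0$ be the angle between $q_\pm-c_j$ and $c_i-c_j$. For $\vartheta\leq\vartheta_0+\pi/3$ the maximum is attained on the outer arc, and equals $R_i+d\cos\vartheta$. Afterwards it is attained at a vertex, and equals $R_j\cos(\vartheta-\vartheta_0)$. Finally, and only if $R_i<R_j$, it is attained on the middle arc, and equals a constant plus $|c_3-c_j|\cos\vartheta$. All three expressions are decreasing, and the claim follows.

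\step{II}{A fixed point.}
Consider the convex and weakly compact set
\[
\K=\big\{\theta\in L^2(\Omega;\R^2):\ \chi_{\Omega_i}\leq\theta_i\leq1\big\}\,.
\]
To $\theta\in\K$ we associate
\begin{align*}
R_i=\frac12\int_\Omega\theta_i\geq\frac{|\Omega_i|}2\,, && p_i(x)=-R_i+\int_{\Omega\cap(-\infty,x)}\theta_i\,,
\end{align*}
so that $p(\pm\infty)=\pm R$. Using the bubble with these radii, we define
\[
\Phi_i(x)=\max\Big\{f_i(p(x)),\ f_i(-p(x)),\ \min\big\{|\delta(p(x))|-d,\ R_i-R_j\big\}\Big\}\,.
\]
By dominated convergence, $\theta\mapsto\Phi$ is continuous from the weak topology of $\K$, which is metrizable, to the strong topology of $L^2(\Omega;\R^2)$. Assign to $\theta$ the set of maximum points in $\K$ of $\tilde\theta\mapsto\int_\Omega\Phi\cdot\tilde\theta$. This set-valued map has nonempty convex values and closed graph. By the Kakutani--Fan--Glicksberg theorem~\cite{Gli}, every such map from a compact convex subset of a locally convex space into itself has a fixed point. We fix one. It satisfies, almost everywhere in $\Omega$,
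\begin{align}\label{fixed}
\theta_i=1\ \text{ where }\Phi_i>0\,, && \theta_i=\chi_{\Omega_i}\ \text{ where }\Phi_i<0\,.
\end{align}
We label the chambers so that $R_1\geq R_2$.

\step{III}{Every $p(x)$ is a line which meets $\overline U_1$ and $\overline U_2$.}
On a component of the open set $\{f_i\circ p>0\}$ we have $p_i'\geq p_j'\geq0$ by~\eqref{fixed}. By Step~I, $f_i\circ p$ is nondecreasing there. But it tends to $0$ at the right end of the component, by~\eqref{ends} if that end is $+\infty$. So there is no such component, and $f_i(p(x))\leq0$ for all $x$. In the same way, using the left ends, $f_i(-p(x))\leq0$.

It remains to show that $p(x)\in\Pi$. If $R_1>R_2$, then $\delta\circ p$ is nondecreasing on each component of $\{|\delta\circ p|>d\}$, by~\eqref{fixed}. Such a component is bounded, because $R_1-R_2<d$, and $\delta\circ p$ has the same value $d$ or $-d$ at both of its ends. This is impossible. If $R_1=R_2$, then $\sigma_1(d)=\sigma_2(-d)=d/2$, so that
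\begin{equation}\label{equalradii}
f_1(p)+f_2(-p)=\delta(p)-d\qquad\text{whenever }\delta(p)\geq d\,.
\end{equation}
Applying this to $\pm p(x)$ we again get $|\delta(p(x))|\leq d$.

By Lemma~\ref{sections}(c), the functions $X_i=\kappa_ip_i$ form a $\kappa$-calibration. Let $H$ be its cost.

\step{IV}{Proof of~\eqref{tails}.}
We claim that $(M\circ p)'\leq H$ almost everywhere. Outside $\Omega$ both sides vanish. Consider the points of $\Omega$ where $|\delta|<d$. If $m_i>0$ there, then $\Phi_i<0$, so by~\eqref{fixed} and Lemma~\ref{sections}
\[
(M\circ p)'=\sum_{i=1}^2\kappa_im_i\theta_i=\sum_{i=1}^2\kappa_im_i\chi_{\Omega_i}\leq H\,.
\]
At almost every point of $\Omega$ where $|\delta|=d$ we have $\theta_1=\theta_2$, hence $p'=\one$. So at almost every such point $p$ avoids the finitely many points of $\partial\Pi$ where some $f_i(\pm p)$ vanishes, and then $m_1,m_2>0$. By~\eqref{equalradii} this can only happen if $R_1>R_2$. Then $\Phi_2<0$, and $\theta_2=1$ implies that $x\in\Omega_2$. Hence $(M\circ p)'=\kappa\cdot m\leq H$, by Lemma~\ref{sections}(c) if $x\in\Omega_1$ and by Lemma~\ref{sections}(d) otherwise. The claim is proved.

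Since $p(t)\leq p(-t)+2t\one$, the claim, together with~\eqref{ends}, the monotonicity of $M$ and Lemma~\ref{strip}, gives
\begin{equation}\label{chain}
\int_{\{|x|>t\}}H\geq M(R)-\big(M(p(t))-M(p(-t))\big)\geq\int_{\{|x|>t\}}h_\kappa(|x|)\,dx\,.
\end{equation}

\step{V}{The case of equality.}
Assume that~\eqref{tails} is an equality for all $t$, so that $H(x)+H(-x)=2h_\kappa(|x|)$ almost everywhere. On $\Omega_i$ we have $X_i'>0$, hence $|X_i|<1$ almost everywhere. Thus $H>0$ almost everywhere in $\Omega$, and $\Omega\subseteq(-R_1,R_1)$. As $\int_\Omega\theta_1=2R_1$, we conclude that $\Omega=(-R_1,R_1)$ and that $p_1(x)=x$ on this interval.

Next, $H\leq\max\{2,A+B+C\}$, evaluated at the continuous pair $(X_1,X_2)$, while $h_\kappa(0)=3$. This forces $p(0)=0$. Hence $p(t)\leq t\one$ and $p(-t)\geq-t\one$ for $t\geq0$. By equality in~\eqref{chain} and Lemma~\ref{sections}(b),
\[
M(p(t))-M(p(-t))=M(t\one)-M(-t\one)\,,
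\]
so by monotonicity $M(p(x))=M(x\one)$ for all $x$. For $|x|<\rho_2$ both partial derivatives of $M$ are positive at $x\one$, and therefore $p(x)=x\one$. At these points $\Phi_1,\Phi_2<0$ and $\theta=\one$, so they belong to $\Omega_1\cap\Omega_2$ by~\eqref{fixed}.
\end{proof}

\subsection{The case of radial shadows}

\begin{prop}[Calibrations for radial shadows]\label{radial}
Let $\E$ have radial shadows, with $|\Omega_1|\geq|\Omega_2|$. Then there are $\kappa$, with $\kappa_1\leq\kappa_2$, and a $\kappa$-calibration satisfying~\eqref{tails}. If~\eqref{tails} is an equality for all $t$, then $\Omega_i=\B_{\rho_i}$, and $X_i=\kappa_ix$ on $\B_{\rho_i}$.
\end{prop}
\begin{proof}
Define $\lambda_i(r)$ and $t_i(r)\leq r$ by
\[
\lambda_i(r)=|\Omega_i\cap\B_r|=\omega_n\,t_i(r)^n\,.
\]
For fixed $\kappa_1$, as $\kappa_2$ goes from $\kappa_1$ to $+\infty$ the radius $\rho_2$ goes continuously from $\rho_1$ to $0$. So we can choose $\kappa$ with $\rho_i=t_i(+\infty)$ for $i=1,2$. We set
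\[
X_i(x)=\kappa_i\,t_i(|x|)\,\frac x{|x|}\,.
\]
The functions $t_i$ are nondecreasing and locally absolutely continuous. The pair $(X_1,X_2)$ is admissible because $0\leq\kappa_it_i\leq1$. We have $\div X_i\geq0$, and on $\Omega_i$ the inequality between arithmetic and geometric means gives
\[
\div X_i=\kappa_i\bigg(\Big(\frac r{t_i}\Big)^{n-1}+(n-1)\,\frac{t_i}r\bigg)\geq n\kappa_i\,.
\]
So we have a $\kappa$-calibration.

\step{I}{Reduction to a differential inequality.}
For $a,b\in[0,1]$ let
\begin{align*}
G(a,b)=A+B-C\,, && Z(a,b)=A-B-C\,,
\end{align*}
and let
\[
g(a,b)=2A+2B-L(a,b)=\max\big\{0,\ G,\ 2(B-C),\ G+Z\big\}\,.
\]
The functions $G$ and $g$ are symmetric, and
\[
H=\sum_{k=1}^22s(\kappa_kt_k)\chi_{\Omega_k}-g(\kappa_1t_1,\kappa_2t_2)\,\chi_{\Omega_1\cap\Omega_2}\,.
\]
We set $g_0(t)=g(\kappa_1t,\kappa_2t)$ for $t\leq\rho_2$, and on $[0,\rho_1]\times[0,\rho_2]$ we define
\[
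\Psi(t_1,t_2)=\sum_{k=1}^2\int_{\B_{t_k}}2s(\kappa_k|x|)\,dx-\int_{\B_{\min\{t_1,t_2\}}}g_0(|x|)\,dx\,.
\]
By the first line of~\eqref{hprop}, $\Psi$ is strictly increasing in each variable, and
\begin{equation}\label{Psi}
\Psi(t_1(r),t_2(r))\leq\Psi\big(\min\{r,\rho_1\},\min\{r,\rho_2\}\big)=\int_{\B_r}h_\kappa(|x|)\,dx\,.
\end{equation}

For each $r$, we now choose the indices $i,j$ so that $t_i(r)\leq t_j(r)$, and we write $a=\kappa_it_i$ and $b=\kappa_jt_j$. We introduce the correction
\[
\xi=\min\{\lambda_i,\ \lambda_j-\lambda_i\}\ Z(a,b)_+\geq0\,.
\]
It is a continuous function of $r$, and it vanishes as long as $\lambda_1\lambda_2=0$. Afterwards $|a-b|<1$ and $\xi$ is locally absolutely continuous, since $t_1$ and $t_2$ are monotone. Note that $Z>0$ implies $A>C$, that is, $b>2a$. As both $\kappa_kt_k$ tend to limits which are at least $\sqrt3/2$, we have $\xi=0$ for large $r$.

Primes will denote derivatives with respect to the variable $\omega_nr^n$, so that $\lambda_k'=\chi_{\Omega_k}$. We are going to prove that, almost everywhere,
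\begin{equation}\label{key}
g(a,b)\,\chi_{\Omega_1\cap\Omega_2}\leq g_0(t_i)\,\chi_{\Omega_i}+\xi'\,.
\end{equation}
This says that $(\Psi(t_1,t_2)-\xi)'\leq H$. Integrating and using~\eqref{Psi}, we get
\[
\int_{\{|x|>r\}}H\geq\Psi(\rho_1,\rho_2)-\Psi(t_1(r),t_2(r))+\xi(r)\geq\int_{\{|x|>r\}}h_\kappa(|x|)\,dx\,,
\]
which is~\eqref{tails}. Equality for all $r$ forces $t_k(r)=\min\{r,\rho_k\}$. So the proposition follows from~\eqref{key}.

Almost everywhere on $\{\lambda_1=\lambda_2\}$ we have $\chi_{\Omega_1}=\chi_{\Omega_2}$, $g=g_0$ and $\xi'=0$. Almost everywhere on $\{\lambda_i=0\}$ all the terms of~\eqref{key} vanish. We may thus assume that
\[
\theta:=\frac{t_i}{t_j}\in(0,1)\,,\qquad\text{and then }\ g_0(t_i)=g(a,\theta b)\,.
\]
Since $\tau$ is increasing, $B-C$ is nonincreasing in $b$, and hence $G$ is nonincreasing in each variable. So where $Z\leq0$ we have $g(a,b)\leq g(a,\theta b)$, and~\eqref{key} holds because $\xi'=0$ almost everywhere on this set. From now on $Z>0$. Then
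\begin{align}\label{region}
0<2a<b\leq1\,, && B\leq C<A\,, && g=G+Z\,, && C^2=B^2+a(2b-a)\,.
\end{align}

\step{II}{Four estimates.}
Set
\begin{align*}
\Lambda=-a\,\partial_aZ=a\Big(\frac aA+\frac{b-a}C\Big)\,, && \Delta=G(a,\theta b)-G(a,b)\,.
\end{align*}
By~\eqref{region}, $\Lambda\leq ab/C$ and $C^2\geq\max\{ab,3a^2\}$. We claim that
\begin{gather}
b\,\partial_bZ\geq3\Lambda\quad\text{if } b<1\,,\label{e1}\\
\Delta\geq(1-\theta)\Lambda\,,\label{e2}\\
\theta Z\leq(1-\theta)\Lambda\,,\label{e3}\\
g_0(t_i)\geq\Lambda\ \text{ if }\theta\leq\tfrac12\,,\qquad\quad g_0(t_i)\geq Z+2(1-\theta)\Lambda\ \text{ if }\theta\geq\tfrac12\,.\label{e4}
\end{gather}
For~\eqref{e1}, observe that $\partial_bZ=b/B+(b-a)/C\geq(2b-a)/C\geq3a/C$.

For~\eqref{e2}, we use $s(\theta b)\geq B$ and $s(\theta b-a)\geq C$ to get
\begin{equation}\label{Delta}
\Delta=\frac{a(2b-a)}{B+C}-\frac{a(2\theta b-a)}{s(\theta b)+s(\theta b-a)}\geq a\,\frac{(2b-a)-(2\theta b-a)_+}{B+C}\,.
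\end{equation}
The last expression is at least $(1-\theta)\,a(2b-a)/(B+C)$. On the other hand $\Lambda\leq a(2b-a)/(B+C)$, because $A\geq B+C$ and $2C\geq B+C$.

For~\eqref{e3}, let $a_*=\min\{a/\theta,\,b/2\}$. We have $Z(a_*,b)\leq0$. Indeed, $Z(b/2,b)=-B$. If instead $a/\theta=\kappa_it_j<b/2$, then $\kappa_j>2\kappa_i$, so $t_j\leq\rho_j=r_0$, and the triangle inequalities hold at $(a/\theta,b)$ by~\eqref{heron}. Now $Z(\cdot,b)$ is convex on $(0,b/2]$, since $\partial_a^2Z=\tau'(b-a)-\tau'(a)\geq0$. Therefore $Z(a,b)\leq(a_*-a)\Lambda/a\leq(1-\theta)\Lambda/\theta$.

For~\eqref{e4}, recall that $g_0(t_i)\geq G(a,\theta b)$. If $\theta\leq1/2$, then
\[
G(a,\theta b)\geq G(\tfrac12,\tfrac12)=\sqrt3-1>\frac1{\sqrt3}\geq\Lambda\,.
\]
If $\theta\geq1/2$, then $2\theta b>a$, and by~\eqref{Delta} and $C(B+C)\geq ab$,
\[
G(a,\theta b)-Z=2B+\Delta\geq\frac{2(1-\theta)ab\,B}{C(B+C)}+\frac{2(1-\theta)ab}{B+C}=\frac{2(1-\theta)ab}C\geq2(1-\theta)\Lambda\,.
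\]

\step{III}{Proof of~\eqref{key}.}
Let $z=\theta^n=\lambda_i/\lambda_j$, so that
\begin{equation}\label{ztheta}
\frac z\theta\,(1-\theta)\leq\frac{1-z}n\leq1-\theta\,.
\end{equation}
Almost everywhere in $\Omega_j$ we have $b<1$, and
\[
Z'=\frac1n\Big(-\frac\Lambda{\lambda_i}\,\chi_{\Omega_i}+\frac{b\,\partial_bZ}{\lambda_j}\,\chi_{\Omega_j}\Big)\,.
\]
Outside $\Omega_i$ both factors of $\xi$ have nonnegative derivative, so~\eqref{key} holds there. Almost everywhere on $\{z=1/2\}$ we have $\chi_{\Omega_j}=2\chi_{\Omega_i}$, so we are outside $\Omega_i$. For $z\neq1/2$, since $g_0(t_i)\geq G(a,b)+\Delta$, it is enough to show that
\begin{align*}
\Delta+\xi'\geq Z\ \text{ on }\Omega_i\cap\Omega_j\,, && g_0(t_i)+\xi'\geq0\ \text{ on }\Omega_i\setminus\Omega_j\,.
\end{align*}

Let $z<1/2$, so that $\xi=\lambda_iZ$. On $\Omega_i\cap\Omega_j$, by~\eqref{e1}, \eqref{ztheta} and~\eqref{e2},
\[
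\xi'=Z+\frac{z\,b\,\partial_bZ-\Lambda}n\geq Z-\frac{1-z}n\,\Lambda\geq Z-\Delta\,.
\]
On $\Omega_i\setminus\Omega_j$ we have $\xi'\geq-\Lambda/n$. We conclude by~\eqref{e4}, because $1/n\leq1$ and $1/n\leq2(1-z)/n\leq2(1-\theta)$.

Let $z>1/2$, so that $\theta>1/2$ and $\xi=(\lambda_j-\lambda_i)Z$. On $\Omega_i\cap\Omega_j$, by~\eqref{e1} and~\eqref{ztheta},
\[
\xi'=\frac{1-z}n\Big(b\,\partial_bZ-\frac\Lambda z\Big)\geq\frac{1-z}n\,\Lambda\geq\frac{1-\theta}{2\theta}\,\Lambda\,.
\]
Hence, by~\eqref{e2} and~\eqref{e3},
\[
\Delta+\xi'\geq(1-\theta)\Big(1+\frac1{2\theta}\Big)\Lambda\geq\frac{1-\theta}\theta\,\Lambda\geq Z\,.
\]
On $\Omega_i\setminus\Omega_j$, by~\eqref{ztheta} and~\eqref{e4},
\[
\xi'=-Z-\frac{1-z}{nz}\,\Lambda\geq-Z-2(1-\theta)\Lambda\geq-g_0(t_i)\,.
\]
This proves~\eqref{key}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{convex} there is exactly one $\bar\kappa$ with $|\E_{\bar\kappa}|=v$. Take $\kappa$ and the calibration given by Proposition~\ref{plane} in case~(i), and by Proposition~\ref{radial} in case~(ii). Let $dw$ be the nonnegative measure which gives mass $w(r)$ to $[0,r]$. By Fubini's theorem and~\eqref{tails},
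\[
\int_{\R^n}w(|x|)H\,dx-F(\kappa)=\int_{[0,+\infty)}\bigg(\int_{\{|x|>t\}}\big(H(x)-h_\kappa(|x|)\big)\,dx\bigg)\,dw(t)\geq0\,.
\]
Then Lemmas~\ref{calib} and~\ref{convex} give
\[
P(\E)\geq n\,\kappa\cdot v+\int_{\R^n}w(|x|)H\,dx\geq n\,\kappa\cdot v+F(\kappa)\geq P(\E_{\bar\kappa})\,.
\]
Suppose that $P(\E)=P(\E_{\bar\kappa})$ and that $w$ is strictly increasing. Then $\kappa=\bar\kappa$, and equality holds in~\eqref{calineq}. Moreover, $dw$ has full support and both sides of~\eqref{tails} are continuous in $t$, so~\eqref{tails} is an equality for all $t$. By the last assertions of Propositions~\ref{plane} and~\ref{radial}, Lemma~\ref{rigid} applies and identifies $\E$.
\end{proof}

\section{Examples}\label{s:examples}

\subsection{Grushin plane}

For $n=1$ and $w(r)=r^\alpha$, the functional $P$ is the perimeter associated with the vector fields $\partial_x$ and $|x|^\alpha\partial_y$, as defined in~\cite{MM,FS}. Theorem~\ref{main} reads as follows.

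\begin{prop}
Let $\alpha>0$ and $v_1,v_2>0$. Up to vertical translations and reflection, the standard double bubble is the only minimal cluster of areas $v_1,v_2$ in the Grushin plane.
\end{prop}

Each curved arc of $\E_\kappa$ lies on the boundary of a dilated and vertically translated copy of the isoperimetric set of~\cite{MM}. If $v_1=v_2$, then $\kappa_1=\kappa_2$ by uniqueness. In this case the interface is a horizontal segment, and $\E_\kappa$ is the cluster proposed in~\cite{FS}.

For $\alpha=1$ the function $F$ equals $1/\pi$ times the one corresponding to $n=2$ and $w\equiv1$. By Lemma~\ref{convex} and scaling, the least Grushin perimeter is therefore $(4\pi)^{-1/3}$ times the area of the standard double bubble of $\R^3$ with volumes $v_1,v_2$. For $v_1=v_2=v$ it equals $3\,(9/4)^{1/3}\,v^{2/3}$.

\subsection{Planes with an area density}

In the setting of~\cite{FPS}, the Grushin plane becomes a plane with Euclidean perimeter and weighted area. Theorem~\ref{main} covers a whole class of such densities.

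\begin{prop}
Let $f:(0,+\infty)\to(0,+\infty)$ be continuous, strictly decreasing, integrable near $0$ and not integrable near $+\infty$. Endow the plane of the variables $(\tilde x,y)$ with the Euclidean perimeter and the area $f(|\tilde x|)\,d\tilde x\,dy$. Then for every pair of areas there is a minimal cluster, unique up to vertical translations and reflection. It is symmetric about $\{\tilde x=0\}$, and its boundary consists of three arcs meeting at $120^\circ$.
\end{prop}
\begin{proof}
Set $x=\int_0^{\tilde x}f(|t|)\,dt$ and $w(|x|)=1/f(|\tilde x|)$. Then $w$ is a strictly increasing weight, and the weighted area becomes $dx\,dy$. As in~\cite[Proposition~2.3]{MM}, the Euclidean perimeter becomes $P$. Indeed, the integrals defining the two perimeters correspond to each other under the change of variable. In either direction, a ${\rm C}^1_c$ test field is transformed into a continuous, compactly supported $W^{1,1}$ field, which can be mollified. So Theorem~\ref{main} applies. The vectors $N_{ij}$ become the Euclidean unit normals of the arcs. For $\E_\kappa$ they do not depend on $w$, so the angles are those of the Euclidean standard double bubble.
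\end{proof}

\subsection{Heisenberg groups}

Identify $\mathbb H^k$ with $\R^{2k}\times\R$, with horizontal gradient $\nabla_x+\frac12\,Jx\,\partial_y$, where $J$ is the standard complex structure. The volume is the Lebesgue measure, and the horizontal perimeter of $E$ is the total variation of the horizontal gradient of $\chi_E$. We call $E$ \emph{axially symmetric} if $\chi_E$ depends only on $|x|$ and $y$.

\begin{prop}
Let $k\geq1$ and $v_1,v_2>0$. Among the clusters in $\mathbb H^k$ with axially symmetric chambers of volumes $v_1,v_2$, the horizontal perimeter has a unique minimizer, up to vertical translations and the reflection $y\mapsto-y$. It is the standard double bubble for $n=2k$ and $w(r)=r/2$. Its boundary consists of three caps of Pansu spheres, the middle one being replaced by a flat disc when $v_1=v_2$.
\end{prop}
\begin{proof}
If $E$ is axially symmetric, then $Jx\cdot D_x\chi_E=0$. Away from the axis, the two summands of $D_x\chi_E+\frac12Jx\,D_y\chi_E$ are thus orthogonal, and this distribution has the same total variation as $(D_x\chi_E,\frac12|x|D_y\chi_E)$. The axis is irrelevant for both perimeters, because cutting off a test field at distance $\varepsilon$ from it produces an error $O(\varepsilon^{2k-1})$. Hence the horizontal perimeter of $E$ is $P(E)$, and Theorem~\ref{main}(ii) applies. For $w(r)=r/2$ and $c>0$, the graphs of $\pm\big(Y_c(|x|)-Y_c(1/c)\big)$ form the Pansu sphere of radius $1/c$.
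\end{proof}

\subsection{Euclidean space}

Let $w\equiv1$. For $n=1$, Theorem~\ref{main} gives directly the minimality of the standard double bubble, first proved in~\cite{Foisy}. For $n\geq2$, a minimal cluster exists~\cite[Theorem~29.1]{Mag}, and it is symmetric about a line~\cite[Theorem~2.6]{Hut}. Taking this line as the vertical axis, Theorem~\ref{main}(ii) shows that the standard double bubble is minimal in $\R^{n+1}$. This recovers the inequality of~\cite{HMRR,Rei}, with no use of the second variation or of bounds on the number of components.

\end{document}
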